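\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,hyperref}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Time shifts of leaf-wise intersections]{Time shifts of leaf-wise
intersections in the cotangent bundle of an arbitrary closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
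\keywords{Leaf-wise intersections, time shifts, spectral invariants, free loop space}

\begin{abstract}
Albers and Frauenfelder found leaf-wise intersections with arbitrarily large time
shifts on fiber-wise star-shaped hypersurfaces in $T^*B$, provided that the free
loop space of $B$ has infinite dimensional homology. We prove this for every closed
manifold $B$, and extend it to almost every energy surface enclosing the zero
section. Under further assumptions on $B$, but for every perturbation, we show that
the number of solutions grows at least linearly and that the time shifts have
bounded gaps. The main new topological ingredient is that the free loop space of a
closed aspherical manifold always has infinite dimensional homology.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a closed connected manifold of dimension $n\geq1$ and let $M=T^*B$ carry
the Liouville form $\lambda=p\,dq$. A function $F:M\to\R$ defines a vector field
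$X_F$ by $d\lambda(X_F,\cdot)=-dF$, with flow $\phi_F^t$. We perturb this system by a
Hamiltonian $H:M\times[0,1]\to\R$, always assumed to have compact support. On an
energy surface $S=F^{-1}(s)$ we look for pairs $(x,\eta)\in S\times\R$ with
\begin{equation}\label{eq:LI}
\phi_F^\eta(x)=\phi_H^1(x)\;.
\end{equation}
We call such a pair a solution. The point $x$ is a leaf-wise intersection and $\eta$
is a time shift.

The problem goes back to Moser \cite{Mos}. Albers and Frauenfelder \cite{AF2}
studied it by means of Rabinowitz Floer homology. In \cite{AF3} they proved that
the time shifts are unbounded in both directions if $S$ is fiber-wise star-shaped
and the free loop space $\LL_B$ satisfies $\dim\HH_*(\LL_B)=\infty$. For generic $H$
and non-degenerate $S$ there are multiplicity and growth results, see
\cite{AF1,MMP}, and for translated points of contactomorphisms there are analogous
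statements, see \cite{AM,MU,All}. Each of them assumes that a loop space homology or
a Floer homology is large. Allais \cite{All} points out that this assumption is in
doubt when $\pi_1(B)$ is infinite with finitely many conjugacy classes. He
nevertheless expects unbounded time shifts for every $B$. Our first theorem confirms
this.

We call a compact connected domain $W\subset M$ with smooth boundary a
\emph{Liouville neighborhood} if it contains the zero section in its interior and,
for some $g\in C^\infty(M)$, the Liouville vector field of $\lambda+dg$ points
outward along $\p W$. Fiber-wise star-shaped domains are examples, with $g=0$.

\begin{Theorem}\label{thm:all}
Let $B$ be any closed connected manifold of positive dimension, and let
$S=F^{-1}(s)$ be a regular level set which bounds a Liouville neighborhood. Then for
every $H$ equation \eqref{eq:LI} has solutions with arbitrarily large positive and
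arbitrarily large negative time shifts.
\end{Theorem}

\begin{Rmk}
We do not know whether $\dim\HH_*(\LL_B)=\infty$ holds for all $B$. We prove it for
aspherical $B$, see Proposition \ref{prop:group}, and we avoid the question in all
other cases.
\end{Rmk}

A contact isotopy of a star-shaped hypersurface lifts to a homogeneous Hamiltonian
isotopy, which can be cut off away from the trace of the hypersurface. Hence
Theorem \ref{thm:all} answers \cite[Question 2]{All} for all unit cotangent bundles.

\begin{Cor}
For every $B$ and every contact form defining the standard co-oriented contact
structure on $S^*B$, each contactomorphism which is contact isotopic to the identity
has translated points with arbitrarily large positive and negative time shifts.
\end{Cor}

The contact condition can be dropped as well, at the cost of a null set of energies.
We write $\max_BF$ for the maximum of $F$ on the zero section.

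\begin{Theorem}\label{thm:ae}
Let $B$ be as in Theorem \ref{thm:all} and let $F:M\to\R$ be smooth, proper and
bounded from below. Then for every $H$ and almost every $s>\max_BF$ the conclusion of
Theorem \ref{thm:all} holds on $F^{-1}(s)$.
\end{Theorem}

\begin{Rmk}
Both restrictions on $s$ are needed. For $F=\frac12|p|^2+U(q)$ the levels below
$\max U$ miss a fiber and are displaceable. Moreover, inserting Ginzburg's plugs
\cite{Gin} into Katok's examples \cite{Zil} gives hypersurfaces in $T^*S^n$,
$n\geq3$, which enclose the zero section and have no closed leaf. For $H=0$ their
only time shift is $0$.
\end{Rmk}

The next two theorems are quantitative. In both of them $S$ bounds a Liouville
neighborhood, and $X_F$ restricts to the Reeb vector field of $(\lambda+dg)|_S$.

\begin{Theorem}\label{thm:linear}
Assume that $\pi_j(B)\otimes\Q\neq0$ for some $j\geq2$, or that $\pi_1(B)$ contains
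an undistorted infinite cyclic subgroup. Then there is a constant $K$, independent of
$H$, with the following property. For every $H$ and all sufficiently large $R$ there
are at least $R$ solutions with $R\leq\eta\leq KR$ and at least $R$ solutions with
$R\leq-\eta\leq KR$.
\end{Theorem}

Recall that $\alpha\in\pi_j(B)$ is a \emph{Gottlieb element} if
$\mathrm{id}\vee\alpha:B\vee S^j\to B$ extends to $B\times S^j$.

\begin{Theorem}\label{thm:gaps}
Assume that one of the following holds.
\begin{enumerate}
\item[(a)] A finite cover of $B$ has a Gottlieb element of infinite order in some odd
degree.
\item[(b)] $S$ is the unit cosphere bundle of a Riemannian metric, $g=0$, and the
fundamental group of a finite cover of $B$ has a non-zero homogeneous quasimorphism.
\end{enumerate}
Then for every $H$ there is $C>0$ such that every interval of length $C$ contains a
time shift.
\end{Theorem}

\begin{Rmk}\label{rmk:examples}
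Condition (a) holds if $\pi_1(B)$ is finite and $B$ is rationally elliptic (Lemma
\ref{lem:elliptic}), or if $B$ is aspherical and $\pi_1(B)$ has non-trivial center
\cite{Got}. It is preserved under products with arbitrary closed manifolds. The
condition on $B$ in (b) holds if a finite cover has positive first Betti number, or
if $B$ is negatively curved \cite{EF}. A closed $3$-manifold with infinite
fundamental group has a finite cover with positive first Betti number
\cite{Ago,AFW}. Thus, for geodesic flows, Theorem \ref{thm:gaps} covers all closed
manifolds of dimension at most three.
\end{Rmk}

\begin{Rmk}
The orders in Theorems \ref{thm:linear} and \ref{thm:gaps} are optimal. On the round
sphere the set of solutions is invariant under $\eta\mapsto\eta+2\pi$, and for
generic $H$ it is discrete \cite{AF2}. So it is a finite union of arithmetic
progressions.

Unlike Theorems \ref{thm:all} and \ref{thm:ae}, these two theorems are not proved
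for all $B$. We know of no closed manifold violating the hypothesis of Theorem
\ref{thm:linear}. The hypothesis of Theorem \ref{thm:gaps} is a real restriction,
and we could not decide whether the gaps are bounded for every simply connected $B$.
\end{Rmk}

As in \cite{AF3}, we attach critical values to classes of the loop space, but we use
no Floer homology. Our functional combines the free period action functional, see
\cite{Abb}, with the generating functions of Chaperon \cite{Cha} and
Laudenbach--Sikorav \cite{LS}. The linking argument is modeled on Hofer--Viterbo
\cite{HV}, and Theorem \ref{thm:ae} relies on Struwe's monotonicity method
\cite{Str}; see \cite{SW} for a related result on periodic orbits. For
non-aspherical $B$ we pull everything back along the path fibration. This is a
cohomological form of an argument of Fadell--Husseini \cite{FHu}, and related
coefficient systems are used in Floer theory in \cite{BDHO}. The idea behind Theorem
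\ref{thm:gaps}(a) is the subadditivity of critical levels under the loop product,
which is exploited for spheres and other rank one symmetric spaces in \cite{HR,COS}.

\section{A variational principle with free time shift}

We abbreviate $\varphi:=\phi_H^1$ and $\|H\|:=\int_0^1\max|H_t|\,dt$. If $\theta$ is
the time-one map of a compactly supported Hamiltonian $h$, then
\[
f_\theta(x):=\int_0^1\big(\lambda(X_{h_t})-h_t\big)(\phi_h^t(x))\,dt
\]
is the unique compactly supported primitive of $\theta^*\lambda-\lambda$. Given a
metric on $B$ we set $G:=\frac12|p|^2$.

\begin{Lemma}\label{lem:normal}
Let $F$ be proper, bounded from below and non-positive near the zero section, and let
$\bar s>0$. Then there are a metric and a compactly supported function $P\leq0$ such
that $G+P$ equals $F$ on $\{F\leq\bar s+1\}$ and exceeds $\bar s$ elsewhere.
\end{Lemma}

\begin{proof}
Scale a metric so that $G\geq\bar s+2$ wherever $F>0$. Let $\beta:\R\to[0,1]$ be
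smooth, equal to $0$ on $(-\infty,\bar s+1]$ and to $1$ on $[\bar s+2,\infty)$. Then
$P:=(1-\beta(F))(F-G)$ has the required properties.
\end{proof}

Until the end of Section \ref{sec:spectral} we assume that $F=G+P$ with $P\leq0$
compactly supported, and that $s>0$. We write $\|P\|:=\max|P|$.

Fix a non-increasing smooth function $\chi$ which equals $1$ on $(-\infty,0]$ and $0$
on $[1,\infty)$. For $T\geq1$ let $\Phi^t$ be the flow of
\[
F_t:=G+\chi(t-T)P\;.
\]
The functional below depends on $T$. It is essential that the constants in our
estimates do not.

We have $\Phi^t=\phi_G^t\circ\psi^t$, where $\psi^t$ is generated by the compactly
supported Hamiltonian $P_t:=\chi(t-T)\,P\circ\phi_G^t$. We decompose
$\psi^\eta\circ\varphi^{-1}$ into small steps. First, subdividing the isotopy
$(\phi_H^t)^{-1}$ gives $\varphi^{-1}=\theta_l\circ\dots\circ\theta_1$. Next, choose
$\delta>0$ and $N$ such that $(N-1)\delta\geq T+1$ and $m:=l+N$ is even. Let $\nu$ be
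a smooth concave function with $\nu(t)=t$ for $t\leq-\frac12$ and $\nu(t)=0$ for
$t\geq\frac12$. For $\eta>0$ and $1\leq i\leq N$ set
\[
t_0:=0,\qquad t_i:=\delta\big(i+\nu(\eta/\delta-i)\big),\qquad
\theta_{l+i}:=\psi^{t_i}\circ(\psi^{t_{i-1}})^{-1}\;.
\]
Thus $t_i$ is a smoothing of $\min\{\eta,i\delta\}$. We have
$0\leq t_i-t_{i-1}\leq\delta$, $0\leq dt_i/d\eta\leq1$, $t_N\leq\eta$ and
$\psi^{t_N}=\psi^\eta$. Hence
\[
\theta_m\circ\dots\circ\theta_1=\psi^\eta\circ\varphi^{-1}\;.
\]
Fix $\epsilon>0$ smaller than the injectivity radius. If the subdivisions are fine
enough, every $\theta_i$ has a generating function $V_i=V_{\theta_i}$ as in Lemma
\ref{lem:gf} of the appendix.

Let $\ZZ$ be the Hilbert manifold of all tuples
$z=(q_0,v_1,p_1,\dots,v_m,p_m,\gamma,\eta)$, where
\[
q_0\in B,\quad v_i\in T_{q_{i-1}}B,\quad p_i\in T^*_{q_{i-1}}B,\quad
q_i:=\exp_{q_{i-1}}v_i,\quad\eta>0,
\]
and $\gamma:[0,1]\to B$ is an $H^1$-path from $q_m$ to $q_0$. We denote the length
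of $\gamma$ by $L(\gamma)$ and set $E(\gamma):=\frac12\int_0^1|\dot\gamma|^2dt$. Fix a
smooth convex non-increasing function $\rho:(0,\infty)\to[0,\infty)$ which vanishes on
$[1,\infty)$ and satisfies $\eta\rho'(\eta)\to-\infty$ as $\eta\to0$. Our functional
is
\begin{equation}\label{eq:functional}
\A_s(z):=\sum_{i=1}^m\langle p_i,v_i\rangle-V(z)+\frac{E(\gamma)}{\eta}+s\eta
+\rho(\eta),\qquad V(z):=\sum_{i=1}^mV_i(q_{i-1},p_i)\;.
\end{equation}

\begin{Lemma}\label{lem:V}
We have $-\|H\|-\eta\|P\|\leq V\leq\|H\|$ and $|\p_\eta V|\leq6\|P\|$.
\end{Lemma}

\begin{proof}
We use Lemma \ref{lem:gf}(ii). It shows that the first $l$ summands of $V$
contribute at most $\|H\|$ in absolute value. The generating function of
$\psi^b\circ(\psi^a)^{-1}$ vanishes for $a=b$, its $b$-derivative lies in
$[-\|P\|,0]$, and its $a$-derivative lies in $[-\|P\|,\|P\|]$. Since $t_N\leq\eta$
this gives the first claim. If $i<\eta/\delta-\frac12$ then $\theta_{l+i}$ is locally
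independent of $\eta$, and if $i>\eta/\delta+\frac32$ it is locally the identity. At
most three values of $i$ remain, and each contributes at most $2\|P\|$ to
$|\p_\eta V|$.
\end{proof}

\begin{Prop}\label{prop:crit}
The critical points of $\A_s$ are in bijection with the pairs
$(x,\eta)\in M\times(0,\infty)$ satisfying
\begin{equation}\label{eq:crit}
\Phi^\eta(x)=\varphi(x),\qquad F_\eta(\Phi^\eta(x))=s+\rho'(\eta)\;.
\end{equation}
The critical value is
\begin{equation}\label{eq:value}
\int_0^\eta\big(\lambda(X_{F_t})-F_t\big)(\Phi^t(x))\,dt+s\eta+\rho(\eta)
-f_\varphi(x)\;.
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{lem:gf}(i) the derivatives with respect to the $p_i$ vanish if and
only if each $(q_{i-1},v_i,p_i)$ is associated with a point
$x_{i-1}=(q_{i-1},\xi_i)$. We then write $\theta_i(x_{i-1})=(q_i,\xi_i')$. Near such
a point the $q_i$ can replace the $v_i$ as coordinates, and
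\[
d\A_s=\sum_{i=1}^m\big(\xi_i'\,dq_i-\xi_i\,dq_{i-1}\big)+\frac{dE}{\eta}
+\p_\eta\A_s\,d\eta\;.
\]
The first two terms add up to zero if and only if $\gamma$ is a geodesic,
$\xi_i'=\xi_{i+1}$ for $i<m$, and $\xi'_m$, $\xi_1$ are dual to
$\dot\gamma(0)/\eta$, $\dot\gamma(1)/\eta$. With $x_m:=(q_m,\xi_m')$ this says that
$x_i=\theta_i(x_{i-1})$ for all $i$ and $\phi_G^\eta(x_m)=x_0$. In other words,
$x:=\varphi^{-1}(x_0)$ solves the first equation in \eqref{eq:crit}. Conversely, any
solution of that equation determines all these data.

Let $h_i$ be the compactly supported Hamiltonian generating $\eta\mapsto\theta_i$.
By Lemma \ref{lem:gf}(ii), $\p_\eta V=\sum_ih_i(x_i)$. This is the value at $x_m$ of
the Hamiltonian generating $\eta\mapsto\theta_m\circ\dots\circ\theta_1$, so it equals
$P_\eta(x_m)=\chi(\eta-T)P(x_0)$. Since $E(\gamma)/\eta^2=G(x_0)$ we obtain
$\p_\eta\A_s=s+\rho'(\eta)-F_\eta(x_0)$, which gives the second equation.

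The first two terms of \eqref{eq:functional} add up to
$\sum_if_{\theta_i}(x_{i-1})=f_{\psi^\eta}(x)-f_\varphi(x)$, and the third is
$\eta G(x_m)$. Now $f_{\psi^\eta}+\eta\,G\circ\psi^\eta$ and the integral in
\eqref{eq:value} are both primitives of $(\Phi^\eta)^*\lambda-\lambda$. They agree
outside a compact set and hence everywhere.
\end{proof}

\begin{Cor}\label{cor:crit}
Fix $\bar s>0$ and let $0<s\leq\bar s$.
\begin{enumerate}
\item[(i)] A critical point with $1\leq\eta\leq T$ is a solution of \eqref{eq:LI} on
$F^{-1}(s)$. Its critical value is
$\int_0^\eta\lambda(X_F)(\phi_F^t(x))\,dt-f_\varphi(x)$.
\item[(ii)] There is $A_0$, independent of $s$ and $T$, such that all critical points
with $\eta\leq1$ have critical value at most $A_0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (i) is immediate. In (ii) the orbit lies on the level
$F=s+\rho'(\eta)\leq\bar s$. Since $F\geq-\|P\|$, convexity gives
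$\rho(\eta)\leq|\rho'(\eta)|\leq\bar s+\|P\|$. So all terms of \eqref{eq:value} are
bounded.
\end{proof}

We equip $\ZZ$ with a complete metric as follows. The tuples $(q_0,v_1,\dots,v_m)$
form a finite dimensional manifold, on which we choose a complete metric. The $p_i$
range over a Euclidean vector bundle on it, which we give the metric determined by
the Levi-Civita connection. For $\gamma$ we use the $H^1$-metric and for $\eta$ the
metric $d\eta^2/\eta^2$. Then $\ZZ$ is a closed submanifold of a complete product.

\begin{Prop}\label{prop:PS}
$\A_s$ satisfies the Palais--Smale condition.
\end{Prop}

\begin{proof}
Consider a sequence along which $\A_s$ is bounded and $\|d\A_s\|\to0$. Varying $p_i$
gives $v_i-\p_pV_i\to0$, so eventually $|v_i|\leq\epsilon$. Varying $\eta$ gives
\[
\frac{E}{\eta}+\eta|\rho'(\eta)|\leq\big(s+6\|P\|\big)\eta+o(1)\;.
\]
Hence $\eta$ is bounded away from $0$ and $\sqrt E/\eta$ is bounded.

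For $1\leq i\leq m$ move $q_i$ in a unit direction, keeping the other $q_j$ fixed and
all $p_j$ parallel. If $i=m$, also move $\gamma$ along $(1-t)$ times the parallel
extension of this direction. These tangent vectors have bounded norm. They yield
\[
|p_m|\leq C\big(1+\sqrt E/\eta\big),\qquad |p_i|\leq C\big(1+|p_{i+1}|\big)
\quad\text{for }i<m,
\]
with $C$ constant along the sequence. So all $p_i$ are bounded. Since $\A_s$ is
bounded, so is $E/\eta+s\eta$, and therefore so are $\eta$ and $E$.

Finally, vary $\gamma$ with fixed end points. This shows that in a parallel frame
$\dot\gamma$ differs from a bounded constant vector by $o(1)$ in $L^2$. A path
depends continuously in $H^1$ on its initial frame and on its velocity in that frame.
Hence a subsequence converges.
\end{proof}

\section{The free loop space}

From now on $\LL$ is the space of $H^1$-loops in $B$, which is homotopy equivalent to
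the space of continuous loops. We set $\LL^t:=\{L<t\}$.

Let $\E\to B$ be either the identity of $B$ or the path fibration. For a space $Y$
over $B$ we write $\wh Y:=Y\times_B\E$. Here $\LL$ is a space over $B$ via
$\gamma\mapsto\gamma(0)$. If $\E$ is the path fibration, then the inclusion of the
based loop space $\Omega B\to\wh\LL$ is a homotopy equivalence.

Cohomology has coefficients in a field $\K$. For a homogeneous class
$0\neq\om\in\HH^*(\wh\LL)$ we define
\[
\ell(\om):=\inf\big\{t>0\;\big|\;\om|_{\wh{\LL^t}}\neq0\big\}<\infty\;.
\]
The main goal of this section is to show that $\ell$ takes arbitrarily large values.

\begin{Lemma}\label{lem:finite}
There is $C_1$ such that for every $t>0$ the inclusion $\LL^t\to\LL$ factors up to
homotopy through a finite simplicial complex of dimension at most $C_1(t+1)-1$.
\end{Lemma}

\begin{proof}
Let $2\epsilon'$ be the injectivity radius and $k:=\lceil(t+1)/\epsilon'\rceil$. Cut
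$\gamma\in\LL^t$ into $k$ arcs on which $\int(|\dot\gamma|+1)$ takes equal values.
The division points depend continuously on $\gamma$, and each arc has length at most
$\epsilon'$. Replace the arcs by minimizing geodesics. This factors the inclusion, up
to homotopy, through a compact part of the open set of $k$-tuples in $B^k$ whose
cyclically consecutive entries have distance less than $2\epsilon'$. Such a compact
set lies in a finite subcomplex of this open set.
\end{proof}

\subsection*{Aspherical manifolds}
Here the key is a statement about centralizers $Z(a)$ in groups. The observation that
finitely many conjugacy classes force conjugacies between powers of an element is
used for closed geodesics in \cite{BTZ}. The last step of the proof is the usual
corner argument for the dimension of a group extension, see \cite{Bie}.

\begin{Prop}\label{prop:group}
Let $\Gamma\neq1$ be a group with an $n$-dimensional classifying space. Then for
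every field $\K$
\[
\sum_{[a]}\dim\HH_*\big(Z(a);\K\big)=\infty,
\]
where $[a]$ runs over the conjugacy classes of $\Gamma$. In particular,
$\dim\HH_*(\LL;\K)=\infty$ for every closed aspherical manifold $B$ of positive
dimension.
\end{Prop}

\begin{proof}
Assume that the sum is a finite number $D$. Then $\Gamma$ has finitely many conjugacy
classes, and every centralizer has total Betti number at most $D$. Choose $a\neq1$.
It has infinite order, because $\Gamma$ is torsion-free. Consider the commensurator
\[
N:=\{t\in\Gamma\mid ta^it^{-1}=a^j\text{ for some }i,j\in\Z\setminus\{0\}\}
\]
and the homomorphism $\Delta:N\to\Q^*$, $t\mapsto j/i$.

The kernel $N_0$ of $\Delta$ is the increasing union of the groups $Z(a^{k!})$.
Homology commutes with increasing unions, so $\dim\HH_*(N_0;\K)\leq D$. Let $d\geq0$
be the largest degree in which $U:=\HH_d(N_0;\K)$ is non-zero.

For each prime $p$ two of the elements $a,a^p,a^{p^2},\dots$ are conjugate. Hence the
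image of $\Delta$ contains a non-trivial power of every prime. In particular it
contains a subgroup $A\cong\Z^{n+1}$. Set $N':=\Delta^{-1}(A)$.

The group $A=N'/N_0$ acts on the finite dimensional space $U$, and we view the dual
space $U^*$ as an $N'$-module. The Lyndon--Hochschild--Serre spectral sequence
\[
E^2_{i,j}=\HH_i\big(A;\HH_j(N_0;\K)\otimes U^*\big)\;\Longrightarrow\;
\HH_{i+j}(N';U^*)
\]
vanishes for $i>n+1$ and for $j>d$. With Poincar\'e duality for $A$ we get
\[
\HH_{n+1+d}(N';U^*)\cong\HH_{n+1}(A;U\otimes U^*)\cong(U\otimes U^*)^A\;.
\]
The right-hand side contains $\mathrm{id}_U\neq0$. This is impossible, since
$N'\subset\Gamma$ has an $n$-dimensional classifying space.

If $B$ is closed and aspherical of positive dimension, then $\pi_1(B)\neq1$, and
$\LL$ is the disjoint union over all $[a]$ of classifying spaces of the groups
$Z(a)$. This gives the last claim.
\end{proof}

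\subsection*{Non-aspherical manifolds}
Now let $\E$ be the path fibration. We call $u\in\HH^*(\wh\LL)$ \emph{reduced} if it
has positive degree and vanishes over the non-contractible loops. Thus the reduced
classes are the classes of positive degree on the identity component
$\Omega_0B\simeq\Omega\widetilde B$.

\begin{Lemma}\label{lem:FH}
If a map $U\to\LL$ is homotopic to a locally constant map, then every reduced class
pulls back to zero on $\wh U$. Consequently, a non-zero product of $k$ reduced
classes satisfies $\ell(u_1\cdots u_k)\geq k/C_1-1$.
\end{Lemma}

\begin{proof}
We may assume that $U$ maps to the contractible loops and that the map is homotopic
to one with values in the constant loops. Lifting the homotopy, we deform
$\wh U\to\wh\LL$ into the part of $\wh\LL$ lying over the constant loops. This part is
the contractible space $\E$, which proves the first claim.

A simplicial complex of dimension $d$ is covered by $d+1$ open sets, each a disjoint
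union of contractible open sets. By Lemma \ref{lem:finite}, $\LL^t$ is therefore
covered by at most $C_1(t+1)$ open sets to which the first claim applies. So
$u_1\cdots u_k$ vanishes over $\LL^t$ as soon as $k\geq C_1(t+1)$.
\end{proof}

\begin{Prop}\label{prop:unbounded}
For every $B$ there is a choice of $\E$ and $\K$ for which $\ell$ is unbounded.
\end{Prop}

\begin{proof}
If $B$ is aspherical take $\E=B$. By Lemma \ref{lem:finite} the image of
$\HH_*(\LL^t)\to\HH_*(\LL)$ is finite dimensional. By Proposition \ref{prop:group}
some non-zero class vanishes on it.

Otherwise $\widetilde B$ is simply connected and not contractible, so it has non-zero
reduced homology over some field $\K$. The connected Hopf algebra
$\mathcal H:=\HH_*(\Omega\widetilde B;\K)$ is infinite dimensional. Indeed, if it had
a top degree, the top corner of the Serre spectral sequence of the path fibration of
$\widetilde B$ would survive.

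By Lemma \ref{lem:FH} it suffices to find non-zero products of $k$ reduced classes
for every $k$. Equivalently, the reduced diagonal
$\delta_k:\mathcal H\to(\mathcal H_{>0})^{\otimes k}$ must be non-zero. Suppose that
$\delta_k=0$, and let $\mathcal P$ be the space of primitive elements. By
coassociativity $\delta_j$ embeds $\ker\delta_{j+1}/\ker\delta_j$ into
$\mathcal P^{\otimes j}$ for every $j$. Hence $\mathcal P$ is infinite dimensional.
But for linearly independent homogeneous $y_1,\dots,y_k\in\mathcal P$ we have
\[
\delta_k(y_1\cdots y_k)=\sum_{\varsigma\in S_k}\pm\,y_{\varsigma(1)}\otimes\dots
\otimes y_{\varsigma(k)}\neq0,
\]
a contradiction.
\end{proof}

\begin{Lemma}\label{lem:u}
Let $\K=\Q$. If $\pi_i(B)\otimes\Q\neq0$ for some $i\geq2$, then there is an element
$\alpha\in\pi_j(B)=\pi_{j-1}(\Omega B)$ of infinite order with $j\geq3$ odd. For every
such $\alpha$ there is a reduced class $u$ of degree $j-1$ with
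$\langle u,\alpha\rangle=1$. Its powers are non-zero, and there is $C$ with
\begin{equation}\label{eq:linear}
k/C-1\leq\ell(u^k)\leq Ck\qquad\text{for all }k\geq1\;.
\end{equation}
\end{Lemma}

\begin{proof}
If $\widetilde B$ had rational homotopy in even degrees only, all its rational
Postnikov invariants would vanish for degree reasons. Its rational homology would
then be non-zero in infinitely many degrees, which is absurd. The class $u$ exists
because the rational Hurewicz map of a loop space is injective \cite{MM}.

Concatenating $k$ copies of a smooth representative of $\alpha$ gives a map
$(S^{j-1})^k\to\Omega B$ into the loops of length at most $Ck$. It pulls $u$ back to
the sum of the $k$ generators of degree $j-1$. Since $j-1$ is even, it pulls $u^k$
back to $k!$ times their product. This proves the upper bound. The lower bound
follows from Lemma \ref{lem:FH}.
\end{proof}

\section{Spectral invariants}\label{sec:spectral}

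We regard $\ZZ$ as a space over $B$ via $q_0$. Following the geodesics
$t\mapsto\exp(tv_i)$ and then $\gamma$ defines a map $\pi:\ZZ\to\LL$ over $B$. We
also write $\pi$ for the induced map $\wh\ZZ\to\wh\LL$.

Parallel transport along these geodesics moves all $v_i$ to $T_{q_0}B$ and defines a
map $\ZZ\to TB^{\oplus m}$. This bundle is oriented since $m$ is even. Its Thom class
pulls back to a class
\[
\tau\in\HH^{mn}(\wh\ZZ,\wh\ZZ\setminus\wh D),\qquad D:=\{v_1=\dots=v_m=0\}\;.
\]
We set $[\om]:=\pi^*\om\cup\tau$ and $\ZZ^a:=\{\A_s<a\}$. By Lemma \ref{lem:V} we have
\begin{equation}\label{eq:onD}
\A_s\geq\frac{E(\gamma)}{\eta}+s\eta-\|H\|\geq\sqrt{2s}\,L(\gamma)-\|H\|
\qquad\text{on }D\;.
\end{equation}
In particular $\ZZ^b$ is disjoint from $D$ for $b\leq-\|H\|$.

\begin{Def}
An open set $O\subset\ZZ$ \emph{carries} $\om$ if $[\om]$ restricts to a non-zero
class on the pair $(\wh O,\wh O\cap\wh{\ZZ^b})$ for every $b\leq-\|H\|$. The
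\emph{spectral value} of $\om\neq0$ is
\[
\sigma_s(\om):=\inf\{a\in\R\mid\ZZ^a\text{ carries }\om\}\;.
\]
\end{Def}

If the restriction vanishes for one $b$, it vanishes for all smaller $b$. Since
$\A_s$ increases with $s$, a set carrying $\om$ for some $s'>s$ also carries it for
$s$. Hence $\sigma_s(\om)$ is non-decreasing in $s$.

\begin{Prop}\label{prop:bounds}
With $C_s:=\frac12+s+\|P\|$ we have
\[
\sqrt{2s}\,\ell(\om)-\|H\|\leq\sigma_s(\om)\leq C_s\big(\ell(\om)+3\big)+\|H\|\;.
\]
\end{Prop}

\begin{proof}
Let $t<\ell(\om)$ and $a=\sqrt{2s}\,t-\|H\|$. By \eqref{eq:onD} the set $\ZZ^a$ is
covered by the open sets $\pi^{-1}(\LL^t)$ and $\ZZ\setminus D$. The class $\pi^*\om$
vanishes over the first one, and $\tau$ is a class relative to the second. So $[\om]$
vanishes on $(\wh{\ZZ^a},\wh{\ZZ^a}\setminus\wh D)$, and $\ZZ^a$ does not carry $\om$.

Now let $t>\ell(\om)$. There are a finite complex $Y$ and a map $e:Y\to\wh{\LL^t}$
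with $e^*\om\neq0$. After a homotopy fixing base points, all loops $e(y)$ are broken
geodesics with the same number of pieces. Let $Y'\to Y$ be the pull-back of
$TB^{\oplus m}$ under the base point map. We define $J:Y'\to\wh\ZZ$ at a point
$(y,w_1,\dots,w_m)$ as follows.
\begin{itemize}
\item The point $q_0$ and the $\E$-coordinate are those of $e(y)$.
\item The vector $v_i$ is the parallel transport of $w_i$ to $q_{i-1}$, and $p_i$ is
dual to $-mC_sv_i$.
\item The path $\gamma$ runs backwards along the geodesics from $q_m$ to $q_0$ and
then around $e(y)$. If it has $k$ pieces, each piece is traversed in a time
proportional to its length plus $1/k$.
\item $\eta:=\sqrt{2E(\gamma)}+1$.
\end{itemize}
The parametrization ensures that
$\sqrt{2E(\gamma)}\leq L(\gamma)+1<t+1+\sum|w_i|$. Moreover $E/\eta\leq\eta/2$ and
$\rho(\eta)=0$. Hence Lemma \ref{lem:V} gives
\[
\A_s\circ J\leq C_s(t+2)+\|H\|+C_s\sum_{i=1}^m\big(|w_i|-m|w_i|^2\big)\;.
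\]
The right-hand side is less than $a:=C_s(t+3)+\|H\|$, and it tends to $-\infty$ as
$|w|\to\infty$. So for every $b$ and large $r$, the map $J$ sends $(Y',\{|w|>r\})$ to
$(\wh{\ZZ^a},\wh{\ZZ^b})$.

The map $\pi\circ J$ is homotopic to the projection $Y'\to Y$ followed by $e$, and
$J^*\tau$ is the Thom class of $Y'$. By the Thom isomorphism $J^*[\om]\neq0$. Thus
$\ZZ^a$ carries $\om$.
\end{proof}

By Proposition \ref{prop:PS} the standard deformation lemma applies, see
\cite[Chapter II.3]{StrB}. It says the following. For $c\in\R$ and an open
neighborhood $U$ of the critical set at level $c$, there are $\varepsilon>0$ and a
homotopy $h_t:\ZZ\to\ZZ$ with $h_0=\mathrm{id}$ and
\begin{equation}\label{eq:deform}
\A_s\circ h_t\leq\A_s,\qquad
h_1(\ZZ^{c+\varepsilon}\setminus U)\subset\ZZ^{c-\varepsilon}\;.
\end{equation}
The homotopy lifts to $\wh\ZZ$, and the lift preserves every $\wh{\ZZ^b}$. Therefore,
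if $O$ carries $\om$, then so does every open set containing $h_1(O)$.

\begin{Prop}\label{prop:LS}
Let $u\om\neq0$. Then $\sigma_s(u\om)\geq\sigma_s(\om)$. If both are equal to $c$,
then $\pi^*u$ is non-zero on $\wh U$ for every open neighborhood $U$ of the critical
set at level $c$. In particular, taking $u=1$, every spectral value is a critical
value.
\end{Prop}

\begin{proof}
The inequality follows from $[u\om]=\pi^*u\cup[\om]$. Suppose that both values equal
$c$ and that $\pi^*u$ vanishes on $\wh U$. Choose $h_t$ as in \eqref{eq:deform}. The
set $O:=h_1^{-1}(\ZZ^{c-\varepsilon})$ does not carry $\om$, so $[\om]$ vanishes on
$(\wh O,\wh{\ZZ^b})$ for all sufficiently negative $b$. Then $[u\om]$ vanishes on
$(\wh O\cup\wh U,\wh{\ZZ^b})$. Since $\ZZ^{c+\varepsilon}\subset O\cup U$, this
contradicts $\sigma_s(u\om)=c$.
\end{proof}

\begin{Prop}\label{prop:Struwe}
If $s\mapsto\sigma_s(\om)$ is differentiable at $s$, then $\A_s$ has a critical point
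at level $\sigma_s(\om)$ with $\eta\leq\frac{d}{ds}\sigma_s(\om)+2$.
\end{Prop}

\begin{proof}
Set $c:=\sigma_s(\om)$ and $\mu:=\frac{d}{ds}\sigma_s(\om)+2$. If the claim fails, we
can apply \eqref{eq:deform} with $U=\{\eta>\mu\}$. For small $r>0$ we have
\[
\sigma_{s+r}(\om)<a:=c+r(\mu-1)<c+\varepsilon\;.
\]
So $O:=\{\A_{s+r}<a\}$ carries $\om$ for $s+r$, and hence for $s$. On $O$ we have
$\A_s<c+r(\mu-1-\eta)$. Thus $O\cap U\subset\ZZ^{c-r}$ and
$O\subset\ZZ^{c+\varepsilon}$. It follows that
$h_1(O)\subset\ZZ^{c-\min\{r,\varepsilon\}}$, contradicting the definition of $c$.
\end{proof}

\section{Proof of Theorems \ref{thm:all} and \ref{thm:ae}}

If $(x,\eta)$ is a solution for $\varphi^{-1}$, then $(\varphi^{-1}(x),-\eta)$ is a
solution for $\varphi$. So in all four theorems it suffices to treat positive time
shifts.

Let $S=\p W$ bound a Liouville neighborhood, and set $\lambda':=\lambda+dg$. A
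function having $S$ as a regular level set induces the Reeb flow of $\lambda'|_S$ up
to a time change, whose speed has constant sign and is bounded above and below. Hence
we may choose $F$ and $s$ as we like. We arrange that $F=G+P$ as above, that $s>0$,
and that
\begin{equation}\label{eq:adapted}
W=\{F\leq s\},\qquad X_F|_S\text{ is the Reeb vector field},\qquad
\lambda'(X_F)\geq F\text{ on }W\;.
\end{equation}
For a unit codisk bundle with $g=0$ we simply take $F=G$ and $s=\frac12$. In general,
choose a collar of $S$, disjoint from the zero section, on which
$\lambda'=r\,\lambda'|_S$. On the collar let $F=h(r)$, where $h$ is convex, vanishes
near the inner end of the collar, and has $h'(1)=1$. Then $s:=h(1)>0$ and
$\lambda'(X_F)-F=rh'-h\geq0$. Extend $F$ by zero to the rest of $W$, and by a proper
function greater than $s$ outside $W$. Finally apply Lemma \ref{lem:normal} with
$\bar s=s$.

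\begin{Lemma}\label{lem:true}
Assume \eqref{eq:adapted}. There is $\kappa$, independent of $T$, such that every
critical point of $\A_s$ with critical value $a\in(A_0,sT-\kappa)$ is a solution of
\eqref{eq:LI} on $S$ with $|\eta-a|\leq\kappa$.
\end{Lemma}

\begin{proof}
Consider first a critical point with $\eta>T$. Since $\p_tF_t\geq0$, the function
$t\mapsto F_t(\Phi^t(x))$ is non-decreasing. By \eqref{eq:crit} it is at most $s$ on
$[0,\eta]$. As $F\leq F_t$, the orbit stays in $W$.

We estimate the integral in \eqref{eq:value}. By \eqref{eq:adapted} its part over
$[0,T]$ is at least $-2\max_W|g|$. Its part over $[T,T+1]\cap[0,\eta]$ is bounded,
because $W$ is compact. After time $T+1$ the integrand is $G\geq0$. So the critical
value is at least $sT-\kappa$ for a suitable $\kappa$.

Together with Corollary \ref{cor:crit} this shows that a critical point with value
$a\in(A_0,sT-\kappa)$ has $1<\eta\leq T$ and is a solution. Moreover,
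\[
a=\eta-g(\varphi(x))+g(x)-f_\varphi(x)\;.
\]
Enlarging $\kappa$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $R>A_0$. By Propositions \ref{prop:unbounded} and \ref{prop:bounds} there are a
class $\om$ and a number $R'$ with $R\leq\sigma_s(\om)\leq R'$ for all $T$. Choose $T$
with $sT-\kappa>R'$. By Proposition \ref{prop:LS} and Lemma \ref{lem:true} there is a
solution with $\eta\geq R-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
It suffices to consider $s$ in a compact interval $I=[s_1,s_2]$ with $s_1>\max_BF$.
After adding a constant to $F$ we have $\max_BF<0<s_1$. By Lemma \ref{lem:normal} we
may assume that $F=G+P$.

Let $R>A_0$. By Propositions \ref{prop:unbounded} and \ref{prop:bounds} there are
$\om$ and $R'$ with $R\leq\sigma_s(\om)\leq R'$ for all $s\in I$ and all $T$. Let
$T>2$. Since $\sigma_s(\om)$ is monotone in $s$, its derivative exists and is at most
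$T-2$ outside a subset of $I$ of measure at most $(R'-R)/(T-2)$. For every $s$
outside this subset, Proposition \ref{prop:Struwe} and Corollary \ref{cor:crit}
provide a solution on $F^{-1}(s)$ with $\eta>0$ and
\[
R\leq\eta\max_{\{F\leq s_2\}}|\lambda(X_F)|+\max|f_\varphi|\;.
\]
The existence of such a solution is a statement in which $T$ does not occur. Letting
$T\to\infty$ we see that it holds for almost every $s\in I$. Now let $R$ tend to
infinity through the integers.
\end{proof}

\section{Proof of Theorems \ref{thm:linear} and \ref{thm:gaps}}

We keep the normalization \eqref{eq:adapted} and write $\sigma=\sigma_s$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
In the first case let $\om_k:=u^k$, with $u$ from Lemma \ref{lem:u}.

In the second case let $a\in\pi_1(B)$ generate an undistorted infinite cyclic
subgroup. Then the stable translation length $d:=\lim\mathrm{dist}(\tilde q,a^k\tilde
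q)/k$ of $a$ on $\widetilde B$ is positive. That of $a^k$ is $kd$. So the elements
$a^k$, $k\geq1$, are pairwise non-conjugate, and every loop in the class of $a^k$ has
length at least $kd$. We take $\E=B$ and let $\om_k\in\HH^0(\LL)$ be the
characteristic function of this class.

In both cases $k/C-1\leq\ell(\om_k)\leq Ck$ for some $C$. Consider the $\lceil
R\rceil$ consecutive integers $k$ starting at $\lceil2CR/\sqrt{2s}\,\rceil$. By
Proposition \ref{prop:bounds} there is $K$, independent of $H$ and $T$, such that for
large $R$ and all these $k$
\[
A_0<R+\kappa\leq\sigma(\om_k)\leq KR-\kappa\;.
\]
Choose $T$ with $sT>KR$. By Lemma \ref{lem:true} all critical points at these levels
are solutions with $R\leq\eta\leq KR$. By Proposition \ref{prop:crit} different
critical points are different solutions. It remains to find at least $R$ of them.

In the first case we may assume that the critical set at each of these levels is
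finite. It then has a neighborhood $U$ which is a disjoint union of balls, and
$\pi^*u$ vanishes on $\wh U$ by Lemma \ref{lem:FH}. Proposition \ref{prop:LS} gives
$\sigma(\om_{k+1})>\sigma(\om_k)$, so the levels are distinct.

In the second case apply Proposition \ref{prop:LS} with $u=\om=\om_k$. It yields a
critical point $z_k$ at level $\sigma(\om_k)$ such that $\pi(z_k)$ lies in the class
of $a^k$. These points are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
All data lift to a finite cover of $B$, and solutions project to solutions with the
same time shift. So we may assume that the hypothesis holds for $B$ itself.

In each case we construct classes $\om_k$, $k\geq1$, and a constant $C_2$ independent
of $T$ such that
\begin{equation}\label{eq:step}
\ell(\om_k)\to\infty,\qquad\sigma(\om_{k+1})\leq\sigma(\om_k)+C_2\;.
\end{equation}
This implies the theorem. Indeed, by Proposition \ref{prop:bounds} the value
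$\sigma(\om_1)$ is bounded independently of $T$, and $\sigma(\om_k)\to\infty$. Hence
there is $a_0>A_0$ such that, for all $T$ and all $a\geq a_0$, the interval
$[a,a+C_2]$ contains a spectral value. Choosing $T$ large and applying Lemma
\ref{lem:true}, we find a time shift in $[a-\kappa,a+C_2+\kappa]$.

\smallskip
\noindent\underline{Case (a)}: Let $\E$ be the path fibration, let $\K=\Q$, and let
$\alpha\in\pi_j(B)$ be the Gottlieb element. Let $Y=S^{j-1}$ if $j\geq3$, and let $Y$
be a point if $j=1$. The extension $B\times S^j\to B$ yields a smooth family of loops
$\beta(q,y)$, $(q,y)\in B\times Y$, where $\beta(q,y)$ is based at $q$. At the base
point of $B$ this family represents $\alpha$. If $j\geq3$, the loops $\beta(q,y)$ are
constant when $y$ is the base point of $Y$. Concatenation with $\beta$ defines a map
$\wh\beta:\wh\LL\times Y\to\wh\LL$.

If $j\geq3$ let $\om_k:=u^k$ with $u$ from Lemma \ref{lem:u}. Let $e$ be the generator
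of $\HH^{j-1}(Y)$. Over the contractible loops we have
$\wh\beta^*u=u\times1+1\times e$. Therefore
\[
\wh\beta^*\om_{k+1}=\om_{k+1}\times1+(k+1)\,\om_k\times e\;.
\]
If $j=1$ let $\om_k$ be the characteristic function of the component of
$\wh\LL\simeq\Omega B$ given by $\alpha^k$. Then $\wh\beta^*\om_{k+1}=\om_k$. The
element $\alpha$ is central, so its powers are pairwise non-conjugate. Only finitely
many free homotopy classes contain loops of a given bounded length. So in both
situations $\ell(\om_k)\to\infty$.

Define $\iota:\ZZ\times Y\to\ZZ$ by replacing $(\gamma,\eta)$ with
$(\gamma',\eta+1)$. Here $\gamma'$ traverses $\gamma$ in time $\frac{\eta}{\eta+1}$
and then $\beta(q_0,y)$ in time $\frac1{\eta+1}$. We have
\[
\frac{E(\gamma')}{\eta+1}=\frac{E(\gamma)}{\eta}+E\big(\beta(q_0,y)\big)\;.
\]
By Lemma \ref{lem:V}, and since $\rho$ is non-increasing,
\[
\A_s(\iota(z,y))\leq\A_s(z)+C_2,\qquad C_2:=\max E(\beta)+s+6\|P\|\;.
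\]
Thus $\iota$ maps $(\ZZ^a,\ZZ^{b-C_2})\times Y$ to $(\ZZ^{a+C_2},\ZZ^b)$. It does not
change $q_0$ and the $v_i$, so it lifts to $\wh\ZZ$ and preserves $\tau$. Moreover,
the lift of $\pi\circ\iota$ is homotopic to $\wh\beta\circ(\pi\times\mathrm{id})$.
Hence one K\"unneth component of $\iota^*[\om_{k+1}]$ is a non-zero multiple of
$[\om_k]$. So if $\ZZ^a$ carries $\om_k$, then $\ZZ^{a+C_2}$ carries $\om_{k+1}$. This
proves \eqref{eq:step}.

\smallskip
\noindent\underline{Case (b)}: Here $P=0$ and $s=\frac12$, so Proposition
\ref{prop:bounds} gives
\begin{equation}\label{eq:sharp}
|\sigma(\om)-\ell(\om)|\leq3+\|H\|\;.
\end{equation}
Take $\E=B$. Let $\mu$ be the quasimorphism and $d$ its defect. Being homogeneous,
$\mu$ is a function on free homotopy classes. Among all loops with $\mu\geq k$ choose
a shortest one, and let $\om_k$ be the characteristic function of its class. Then
$\ell(\om_k)$ is the length of this loop, and $\ell(\om_k)\to\infty$.

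Fix a based loop $\beta$ with $\mu(\beta)\geq d+1$. Join the chosen loop to the base
point by a shortest path and concatenate with $\beta$. The resulting loop has
$\mu\geq k+1$. Therefore
\[
\ell(\om_{k+1})\leq\ell(\om_k)+L(\beta)+2\,\mathrm{diam}\,B\;.
\]
Together with \eqref{eq:sharp} this proves \eqref{eq:step}.
\end{proof}

The following known fact was used in Remark \ref{rmk:examples}.

\begin{Lemma}\label{lem:elliptic}
If $B$ is simply connected and $\sum_j\dim\pi_j(B)\otimes\Q<\infty$, then $B$ has a
Gottlieb element of infinite order in odd degree.
\end{Lemma}

\begin{proof}
Let $j$ be the largest degree in which there is an element $\alpha\in\pi_j(B)$ of
infinite order. The obstructions to extending $\mathrm{id}\vee\alpha$ lie in the
groups $\widetilde\HH^{i+1-j}(B;\pi_i(B))$. These vanish for $i\leq j$ and are finite
for $i>j$. Precomposing with a self-map of $S^j$ of degree $d$ multiplies an
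obstruction by $d$. Hence a non-zero multiple of $\alpha$ is a Gottlieb element. By
F\'elix--Halperin \cite{FHa}, Gottlieb elements of even degree of a simply connected
finite complex have finite order. So $j$ is odd.
\end{proof}

\appendix
\section{Generating functions for small steps}

Fix a metric on $B$, a number $\epsilon>0$ smaller than the injectivity radius, and a
compact set $Q\subset M$. We consider diffeomorphisms $\theta$ which are generated by
Hamiltonians supported in $Q$ and are sufficiently $C^1$-close to the identity. For
$x=(q,\xi)$ write $\theta(x)=(q',\xi')$ and set
\[
v:=\exp_q^{-1}(q'),\qquad p:=\xi'\circ d_v\exp_q\in T_q^*B\;.
\]
We say that $(q,v,p)$ is \emph{associated} with $x$. The map $x\mapsto(q,p)$ is
$C^1$-close to the identity and equals it outside $Q$, so it is a diffeomorphism of
$M$. We can therefore define a function supported in $Q$ by
\[
V_\theta(q,p):=\langle p,v\rangle-f_\theta(x)\;.
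\]

\begin{Lemma}\label{lem:gf}
Let $\Sigma(q,v,p):=\langle p,v\rangle-V_\theta(q,p)$, a function on $TB\oplus T^*B$.
\begin{enumerate}
\item[(i)] We have $|\p_pV_\theta|<\epsilon/2$. The derivative $\p_p\Sigma$ vanishes
exactly at the triples associated with points $x\in M$. At such a triple
$\Sigma=f_\theta(x)$ and $d\Sigma=\xi'dq'-\xi\,dq$, where $q'=\exp_qv$.
\item[(ii)] Let $\theta_a$ be a smooth family with
$\p_a\theta_a=X_{h_a}\circ\theta_a$, where $h_a$ is supported in $Q$. Then
$\p_aV_{\theta_a}(q,p)=h_a(\theta_a(x))$, where $x$ corresponds to $(q,p)$ under
$\theta_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work in local coordinates and regard all quantities as functions of $(a,x)$. The
definition of $f_\theta$ gives
\[
\xi'dq'-\xi\,dq=d\big(f_{\theta_a}(x)\big)+h_a(\theta_a(x))\,da\;.
\]
On the other hand, substituting $q'=\exp_qv$ and using the definition of $p$, we get
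$\xi'dq'-\xi\,dq=p\,dv+\zeta\,dq$ for a covector $\zeta$. Hence
\[
d\big(V_{\theta_a}(q,p)\big)=v\,dp-\zeta\,dq+h_a(\theta_a(x))\,da\;.
\]
This proves (ii). It also shows that $\p_pV_\theta=v$, which is small, and that
$\p_qV_\theta=-\zeta$. So $\p_p\Sigma=0$ characterizes the associated triples, and at
these $d\Sigma=p\,dv+\zeta\,dq$. This proves (i).
\end{proof}

\begin{thebibliography}{BDHO24}

\bibitem[Abb13]{Abb} A.~Abbondandolo, \emph{Lectures on the free period Lagrangian
action functional}, J. Fixed Point Theory Appl. \textbf{13} (2013), 397--430.

\bibitem[Ago13]{Ago} I.~Agol, \emph{The virtual Haken conjecture}, Doc. Math.
\textbf{18} (2013), 1045--1087.

\bibitem[AF08]{AF1} P.~Albers and U.~Frauenfelder, \emph{Infinitely many leaf-wise
intersections on cotangent bundles}, arXiv:0812.4426.

\bibitem[AF10a]{AF2} P.~Albers and U.~Frauenfelder, \emph{Leaf-wise intersections and
Rabinowitz Floer homology}, J. Topol. Anal. \textbf{2} (2010), 77--98.

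\bibitem[AF10b]{AF3} P.~Albers and U.~Frauenfelder, \emph{Spectral invariants in
Rabinowitz Floer homology and global Hamiltonian perturbations}, J. Mod. Dyn.
\textbf{4} (2010), 329--357.

\bibitem[AM13]{AM} P.~Albers and W.~J.~Merry, \emph{Translated points and Rabinowitz
Floer homology}, J. Fixed Point Theory Appl. \textbf{13} (2013), 201--214.

\bibitem[All22]{All} S.~Allais, \emph{Morse estimates for translated points on unit
tangent bundles}, arXiv:2205.13946.

\bibitem[AFW15]{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold
groups}, European Mathematical Society, 2015.

\bibitem[BTZ81]{BTZ} W.~Ballmann, G.~Thorbergsson, and W.~Ziller, \emph{Closed
geodesics and the fundamental group}, Duke Math. J. \textbf{48} (1981), 585--588.

\bibitem[BDHO24]{BDHO} J.-F.~Barraud, M.~Damian, V.~Humili\`ere, and A.~Oancea,
\emph{Floer homology with DG coefficients. Applications to cotangent bundles},
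preprint, 2024.

\bibitem[Bie81]{Bie} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd
ed., Queen Mary College Mathematical Notes, 1981.

\bibitem[Cha84]{Cha} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques
bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris \textbf{298}
(1984), 293--296.

\bibitem[COS26]{COS} K.~Cieliebak, A.~Oancea, and E.~Shelukhin, \emph{Resonances and
string point invertibility for compact rank one symmetric spaces}, arXiv:2608.04691.

\bibitem[EF97]{EF} D.~B.~A.~Epstein and K.~Fujiwara, \emph{The second bounded
cohomology of word-hyperbolic groups}, Topology \textbf{36} (1997), 1275--1289.

\bibitem[FH89]{FHu} E.~Fadell and S.~Husseini, \emph{A note on the category of the
free loop space}, Proc. Amer. Math. Soc. \textbf{107} (1989), 527--536.

\bibitem[FH82]{FHa} Y.~F\'elix and S.~Halperin, \emph{Rational LS category and its
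applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--38.

\bibitem[Gin97]{Gin} V.~L.~Ginzburg, \emph{A smooth counterexample to the Hamiltonian
Seifert conjecture in $\R^6$}, Internat. Math. Res. Notices (1997), 641--650.

\bibitem[Got65]{Got} D.~H.~Gottlieb, \emph{A certain subgroup of the fundamental
group}, Amer. J. Math. \textbf{87} (1965), 840--856.

\bibitem[HR13]{HR} N.~Hingston and H.-B.~Rademacher, \emph{Resonance for loop
homology of spheres}, J. Differential Geom. \textbf{93} (2013), 133--174.

\bibitem[HV88]{HV} H.~Hofer and C.~Viterbo, \emph{The Weinstein conjecture in
cotangent bundles and related results}, Ann. Scuola Norm. Sup. Pisa \textbf{15}
(1988), 411--445.

\bibitem[LS85]{LS} F.~Laudenbach and J.-C.~Sikorav, \emph{Persistance d'intersection
avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e
cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

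\bibitem[MMP11]{MMP} L.~Macarini, W.~J.~Merry, and G.~P.~Paternain, \emph{On the
growth rate of leaf-wise intersections}, arXiv:1101.4812.

\bibitem[MU17]{MU} W.~J.~Merry and I.~Uljarevi\'c, \emph{Maximum principles in
symplectic homology}, arXiv:1705.06108.

\bibitem[MM65]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras},
Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Mos78]{Mos} J.~Moser, \emph{A fixed point theorem in symplectic geometry},
Acta Math. \textbf{141} (1978), 17--34.

\bibitem[SW13]{SW} P.~A.~S.~Salom\~ao and J.~Weber, \emph{An almost existence theorem
for non-contractible periodic orbits in cotangent bundles}, arXiv:1302.7282.

\bibitem[Str90]{Str} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian
systems on almost every energy surface}, Bol. Soc. Brasil. Mat. \textbf{20} (1990),
49--58.

\bibitem[Str08]{StrB} M.~Struwe, \emph{Variational methods}, 4th ed., Springer, 2008.

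\bibitem[Zil83]{Zil} W.~Ziller, \emph{Geometry of the Katok examples}, Ergodic Theory
Dynam. Systems \textbf{3} (1983), 135--157.

\end{thebibliography}
\end{document}
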